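\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{dfn}[equation]{Definition}

\newcommand{\SB}{\operatorname{SB}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Num}{\operatorname{Num}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cd}{\operatorname{cd}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tS}{\widetilde{\mathcal{S}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eu}{\mathfrak{e}}
\newcommand{\pt}{\mathbf{pt}}

\title[Isotropic grassmannians over generic splitting fields]
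{The $J$-invariants of isotropic grassmannians over generic splitting fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chow motives, $J$-invariant, algebras with involution, canonical dimension.}

\begin{document}

\begin{abstract}
We attach a $J$-invariant to the varieties of isotropic ideals of an algebra $A$ with an orthogonal or symplectic involution. We prove that it is obtained from the $J$-invariant over the generic splitting field of $A$ (the generic index two field in the symplectic case) by keeping the multiples of $\ind A$. This is a common generalization of Karpenko's isotropy theorem and of Zhykhovich's theorem on the motive of the variety of Borel subgroups. As an application we give a formula for the canonical $2$-dimension, and for the generic Tate summands of the upper motive, of an arbitrary projective homogeneous variety associated with the involution.
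\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Karpenko \cite{Ka13b}, the Chow motives modulo a prime of projective homogeneous varieties of inner type are built from upper motives. The upper motive of a variety also determines its canonical dimension at that prime \cite{Ka10}. For generically split varieties the upper motive is described by the $J$-invariant of Vishik \cite{Vi05} and of Petrov, Semenov and Zainoulline \cite{PSZ}. Lavrenov, Sechin and Zhykhovich \cite{LSZ} have recently introduced intermediate $J$-invariants, which play this role for the other orthogonal grassmannians of a quadratic form. Hermitian forms over a quadratic extension were treated by Fino \cite{Fi}.

Let $(A,\sigma)$ be a central simple algebra of degree $N$ and index $d$ with an involution of the first kind, over a field $F$ of characteristic different from $2$. Put $\varepsilon=1$ if $\sigma$ is orthogonal and $\varepsilon=-1$ if $\sigma$ is symplectic. In the first case let $F_A$ be the generic splitting field of $A$, over which $\sigma$ is adjoint to a quadratic form $q_\sigma$. In the second case let $F_A$ be the generic field over which $A$ has index $2$.

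A basic question is how much of $\sigma$ can be read over $F_A$. Karpenko proved that an involution which is hyperbolic over $F_A$ is hyperbolic over $F$, and that an involution which is isotropic over $F_A$ is isotropic over an extension of odd degree (\cite{Ka10h}, \cite{Ka13a}, with appendices by Tignol; see also \cite{KZ}, \cite{BDQ}). These theorems were applied to motivic equivalence in \cite{CQZ}. Zhykhovich \cite{Zh} proved the conjecture of \cite{QSZ} that the $J$-invariant of an orthogonal involution, apart from its first component, is that of $q_\sigma$. Karpenko's theorems concern only zero-cycles. Zhykhovich's theorem concerns all cycles, but only on varieties whose function fields split $A$.

In this paper we treat cycles of every dimension on varieties over which $A$ stays non-split. Let $X$ be the variety of isotropic ideals of reduced dimension $n$. Assume that over $F(X)$ the index of $A$ is still $d$ and the Witt index is exactly $n$, also after extensions of odd degree. We define a set $J_n(\sigma)$ of multiples of $d$ lying in the interval $(N-2n,N-n]$. It describes the $F$-rational cycles on $X$ modulo numerical equivalence over $F(X)$. The main result (Theorem \ref{main}) is the equality
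\begin{equation}\label{intro1}
J_n(\sigma)=J_n(\sigma_{F_A})\cap d\,\Z .
\end{equation}
The set $J_n(\sigma)$ is empty exactly when $X$ has a point of odd degree, which is the case covered by Karpenko's theorem. We do not use that theorem; a short proof of it is obtained on the way (Corollary \ref{karpenko}).

Section 5 deals with an arbitrary projective homogeneous variety $Y$ of $(A,\sigma)$. Let $e$ be the index of $A$ and $n$ the Witt index of $\sigma$, up to extensions of odd degree, over $F(Y)$. We show (Theorem \ref{flags}) that
\begin{equation}\label{intro2}
\cd Y=e(g-e)+\sum_{a\in J_n(\sigma_{F_A})\cap e\Z}\Bigl(ae-\frac{e(e+\varepsilon)}{2}\Bigr),
\end{equation}
and we determine the Tate summands of the upper motive of $Y$ over $F(Y)$. Here $g$ is a power of $2$ with
$$\ind A_{F(X)}\le g\le\gcd(n,d).$$
It is the analogue of $2^{j_1}$ in \cite{Zh}. For symplectic involutions the two bounds always coincide. For orthogonal involutions the Clifford algebra can separate them, and then we do not determine $g$. We do not treat unitary involutions, nor the open question whether extensions of odd degree can be removed from the isotropy theorem.

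The proof of the main result combines the multiplicative transfer of Fulton and MacPherson \cite{FM} with an Euler class on the variety of decompositions of a simple module into two halves. This produces an $F$-rational cycle from a cycle which is rational after halving the index. The idea of halving the index and applying a quadratic operation goes back to Karpenko's proofs. The use of numerical equivalence modulo $2$ follows Vishik \cite{Vi22}.

\section{Preliminaries. Notation.}

\subsection{Chow groups and numerical equivalence}

We write $\Ch$ for Chow groups modulo $2$ and $M(Y)$ for the Chow motive with coefficients in $\F_2$, see \cite{EKM}. A variety is \emph{anisotropic} if all its closed points have even degree.

Let $Y$ be a smooth variety over a field $L$ which is projective, or open with anisotropic complement in a projective variety. Then $\deg\colon\Ch_0(Y)\to\F_2$ is defined. We denote by $\Num(Y)$ the quotient of $\Ch(Y)$ by the kernel of the pairing $\deg(xy)$. A proper push-forward from an anisotropic variety vanishes in $\Num(Y)$. Pull-backs and push-forwards between smooth projective varieties are defined on $\Num$.

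We call a smooth projective $Y$ \emph{tame} if $M(Y)$ is a direct sum of Tate motives and of shifted motives of anisotropic smooth projective varieties. In this case $\dim\Num(Y)$ is the number of Tate summands, and
$$\Num(Y\times Y')=\Num(Y)\otimes\Num(Y')$$
for every $Y'$ as above. Moreover, a numerically trivial class on $Y$ is a sum of push-forwards from anisotropic smooth projective varieties. Hence the total Steenrod operation $S$ (see \cite{Br03}) acts on $\Num(Y)$.

If $Y$ is defined over $F$ and an extension $L/F$ is fixed, we write $R(Y)$ for the image of $\Ch(Y)\to\Num(Y_L)$. Its elements are called \emph{rational}.

\begin{lemma}\label{free}
Let $Y$ and $P$ be smooth projective $F$-varieties, tame over $L$. Suppose that $P$ is geometrically connected and has an $L$-point $\pt$. Let $u_\alpha\in R(Y\times P)$ be homogeneous elements whose restrictions to $Y\times\pt$ form a basis of $\Num(Y_L)$. Then the $u_\alpha$ form a basis of the $R(P)$-module $R(Y\times P)$.
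\end{lemma}

\begin{proof}
They form a basis of $\Num((Y\times P)_L)$ over $\Num(P_L)$. The matrix $\bigl(pr_{P*}(u_\alpha u_\beta)\bigr)$ has entries in $R(P)$. It is invertible modulo the nilpotent ideal of elements of positive degree, hence invertible over $R(P)$. The coordinates of a rational element $y$ are obtained by applying its inverse to the rational elements $pr_{P*}(yu_\beta)$.
\end{proof}

\subsection{Upper motives}

Let $P$ be a projective homogeneous variety over $F$ and take $L=F(P)$. The motive $M(P)$ is a sum of indecomposable motives with local endomorphism rings \cite{ChM}, \cite{Ka13b}. One of them is the upper motive $U(P)$. We have $U(P)\simeq U(P')$ if each of $P$, $P'$ has a point of odd degree over the function field of the other \cite[Corollary 2.15]{Ka13b}.

For a summand $M$ of $M(P)$ we put
$$T(M,t)=\sum_k\dim\Num^k(M_L)\,t^k .$$
This polynomial counts the Tate summands of $M_L$. By specialization, it does not change if $L$ is replaced by the function field of a smooth $L$-variety with a point of odd degree. In particular, $T(U(P),t)=T(U(P'),t)$ for $P$ and $P'$ as above.

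\begin{prop}\label{upper}
One has $T(M(P),t)=T(U(P),t)\cdot\sum_k\dim R^k(P)\,t^k$. The canonical $2$-dimension $\cd P$ is the degree of $T(U(P),t)$.
\end{prop}

\begin{proof}
Let $M=(P,p)$ be an indecomposable summand with $\Num(M_L)\ne0$. Let $y\in\Num(M_L)$ be a non-zero class of the least codimension. Spreading $y$ out over $P$, we obtain a cycle $u\in\Ch(P\times P)$. In $\Num((P\times P)_L)$ it has the form $y\times1+\sum y_\alpha\times c_\alpha$, where the $y_\alpha$ have smaller codimension than $y$. (In our applications $P_L$ is tame, so the K\"unneth formula is available.) Applying $p$ to the first factor gives $y\times 1$. Restriction to the diagonal shows that $y$ is rational.

Now let $y\in\Num^k(M_L)$ be any non-zero rational class. Choose a class $y^*$ on $M_L$ with $\deg(yy^*)=1$. Spreading out $y^*$ gives a morphism $M(P)(k)\to M$, and multiplication by $y$ gives a morphism $M\to M(P)(k)$. Their composite has multiplicity $1$, so it induces an automorphism of $U(P)(k)$. Hence $M\simeq U(P)(k)$.

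Thus every such $M$ is a shift of $U(P)$ and carries exactly one non-zero rational class, whose codimension is the shift. This proves the formula. By \cite[\S5]{Ka10}, $\cd P$ is the largest Tate twist occurring in $U(P)$ over an algebraic closure, and $U(P)$ is self-dual up to this twist. So the corresponding Tate motive splits off over $L$.
\end{proof}

\subsection{Algebras with involution}\label{involutions}

Write $A=\End_D(V)$, where $D$ is a division algebra of degree $d$. Then $d$ is a power of $2$, and $\sigma$ is adjoint to a form $h$ on $V$. Over a separable closure we have
$$D=\End(W),\qquad V=\Hom(W,\overline V),\qquad \dim W=d,\quad\dim\overline V=N .$$
The involution is adjoint to an $\varepsilon$-symmetric form $b$ on $\overline V$, and $h(u,u)$ is the pull-back of $b$ along $u\colon W\to\overline V$. The space of $\varepsilon$-symmetric forms on $W$ descends to an $F$-vector space $\Theta\subset D$, in which $h(u,u)$ takes its values.

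We describe varieties by their geometric points. Thus $\SB_e(D)$ consists of the $e$-dimensional subspaces of $W$, and $X_n=X_n(h)$ consists of the isotropic $n$-dimensional subspaces of $\overline V$. Bundles of homomorphisms between such subspaces are defined over $F$. Let $w(h)$ be the largest $n$ for which $X_n$ has a point of odd degree. It is a multiple of $d$.

Suppose that over a field $L$ the algebra $D_L$ is division and
\begin{equation}\label{witt}
h_L=\mathbb H^{\,i}\perp h',\qquad w(h')=0 .
\end{equation}
Choose a hyperbolic basis $v_1,v_1^*,\dots,v_i,v_i^*$ of $\mathbb H^{\,i}$. A general cocharacter of the corresponding torus $\mathbb G_m^{\,i}$ acts on every variety of isotropic flags. By \cite[\S3]{Br05}, the motive of the variety is a sum of shifted motives of the fixed components. These are of two kinds:
\begin{enumerate}
\item[(a)] the rational points given by flags whose terms are sums of spaces $v_kW$ and $v_k^*W$;
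\item[(b)] varieties which map to $\SB_c(D)$ with $0<c<d$, or to $X_c(h')$ with $c>0$.
\end{enumerate}
The components (b) are anisotropic, so the flag variety is tame.

In the same way, the grassmannian $\Gr_d(E)$ of an $L$-rational space $E$ of dimension $kd$ is tame with $k$ Tate summands. Let $\eta$ be the top Chern class of $\Hom(\ell,W)$, where $\ell$ is the tautological subspace. It has codimension $d^2$, and $\deg\eta^{k-1}=1$. Therefore
\begin{equation}\label{proj}
\Num(\Gr_d(E))=\F_2[\eta]/(\eta^k).
\end{equation}
On a product of two such grassmannians, the top Chern class of $\Hom(\ell_1,\ell_2)$ equals $\eta\times1+1\times\eta$ in $\Num$, as one sees by restricting to the factors.

\section{$J$-invariant}\label{Jinv}

Put $d_0=1$ if $\varepsilon=1$ and $d_0=2$ if $\varepsilon=-1$, and assume $d\ge d_0$. Let $X=X_n$, with one exception: if $\varepsilon=1$ and $N=2n$, we assume that the discriminant is trivial and let $X$ be one of the two components of $X_n$.

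Fix an extension $L/F$ such that $D_L$ is division, $X(L)\neq\emptyset$ and $w(h_L)=n$. Then $n=id$ and \eqref{witt} holds. Put
$$\mu(a)=ad-\frac{d(d+\varepsilon)}2,\qquad
I=\{a\in d\,\Z\mid N-2n<a\le N-n,\ \mu(a)>0\}.$$
Let $\Pi$ be the variety of pairs $\ell\subset\Lambda$ with $\Lambda\in X$ and $\dim\ell=d$. Let $\pi\colon\Pi\to X$ and $\rho\colon\Pi\to X_d$ be the projections. For $1\le k\le i$ we set
$$E_k=v_1W\oplus\dots\oplus v_kW,\qquad
\lambda_k=[\Gr_d(E_k)]\in\Ch((X_d)_L),\qquad y_k=\pi_*\rho^*\lambda_k .$$
We have $\dim X_d=\mu(N-d)$. So $y_k$ has codimension $\mu(a)$ for $a=N-n-(k-1)d$, and we also write $x_a=y_k$. For $a\in I$ this is geometrically a Schubert class, so its image in $\Num(X_L)$ does not depend on the hyperbolic basis.

We call the case $d=1$, $N-2n\le1$ \emph{exceptional}. There $X$ is a maximal orthogonal grassmannian, and the $x_a$ are the standard generators of its Chow ring.

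The subvariety $X^{(1)}=\{\Lambda\supset v_1^*W\}$ of $X_L$ is the variety of the same kind for the form $\mathbb H^{\,i-1}\perp h'$.

\begin{lemma}\label{basis}
Restriction to $X^{(1)}$ sends $y_1$ to $0$, and $y_k$ to $y_{k-1}$ for $k\ge2$. The square-free monomials in the $x_a$, $a\in I$, form a basis of $\Num(X_L)$.
\end{lemma}

\begin{proof}
Over $X^{(1)}$, the scheme $\rho^{-1}\Gr_d(E_k)$ consists of the pairs $\ell\subset\Lambda$ with $\ell\subset v_2W\oplus\dots\oplus v_kW$. For $k=1$ it is empty. For $k\ge2$ it is the smooth variety which defines $y_{k-1}$ on $X^{(1)}$, and it has the expected dimension. This gives the first assertion.

In the exceptional case the second assertion is \cite[Proposition 3.1]{Vi05}. In the other cases $|I|=i$ and there are $2^i$ fixed points of kind (a), so it suffices to prove linear independence. The points $v_1W$ and $v_1^*W$ lie on the same component of $X_d$. Hence $y_1=[X^{(1)}]$ in $\Num(X_L)$.

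By induction on $i$, the monomials without $y_1$ restrict to a basis of $\Num(X^{(1)})$. So restriction is surjective, and by duality the push-forward from $X^{(1)}$ is injective. Suppose that $p+y_1q=0$, where $p$ and $q$ do not involve $y_1$. Restriction gives $p=0$. Injectivity of the push-forward then gives $q=0$.
\end{proof}

\begin{prop}\label{structure}
\begin{enumerate}
\item In $\Num(X_L)$, each $x_a^2$ is either zero or a generator $x_{a'}$. It is zero if $d\ge2$.
\item The ring $R(X)$ is spanned by the square-free monomials in those $x_a$ which are rational.
\end{enumerate}
\end{prop}

\begin{proof}
The exceptional case is \cite[Proposition 3.1 and Main Theorem 5.8]{Vi05}; see also \cite[\S\S86--87]{EKM}. We exclude it from now on. Our proof of (2) is modelled on Vishik's.

We first describe $\Num((X_d)_L)$, which has dimension $2i$. We have $\eta\lambda_k=\lambda_{k-1}$ and $\deg(\eta^{k-1}\lambda_l)=\delta_{kl}$ for $1\le k,l\le i$. Since $\dim X_d>2(i-1)d^2$, the classes $\eta^{k-1}$ pair trivially with each other, and so do the $\lambda_k$. Hence these $2i$ classes form a basis, and the class of the diagonal is
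\begin{equation}\label{diagonal}
\Delta=\sum_{k=1}^i(\eta^{k-1}\times\lambda_k+\lambda_k\times\eta^{k-1}).
\end{equation}
No basis element has codimension $id^2$. Indeed, $\lambda_k$ has codimension $\mu(N-kd)$. For $d\geq2$ all the numbers $\mu(a)$ with $a\in d\,\Z$ are congruent to $d(d-\varepsilon)/2\not\equiv0$ modulo $d^2$. For $d=1$ we have $\mu(N-k)>i$. Therefore $\eta^i=0$, and
\begin{equation}\label{segre}
\pi_*(\eta^{i-1})=1,\qquad\pi_*(\eta^{j})=0\quad\text{for }j\ne i-1 .
\end{equation}
(These relations also hold in the exceptional case, where $\eta^i$ is divisible by $2$ on the split quadric.)

(1) The variety $\Pi_L$ has $i\cdot2^i$ Tate summands. By \eqref{segre} it follows that
$$\Num(\Pi_L)=\Num(X_L)[\eta]/(\eta^i),\qquad \rho^*\lambda_i=\sum_k y_k\eta^{k-1}.$$
By \eqref{proj}, applied to $\overline V$ and to $E_i$, we have $S(\eta)=\eta+\eta^2$ and $S(\lambda_i)=\varphi(\eta)\lambda_i$ for some polynomial $\varphi$. Thus
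$$\sum_kS(y_k)(\eta+\eta^2)^{k-1}=\varphi(\eta)\sum_ky_k\eta^{k-1}.$$
The elements $(\eta+\eta^2)^{k-1}$ form a basis of $\F_2[\eta]/(\eta^i)$. So $S(y_k)$ is a linear combination of $y_1,\dots,y_i$, and so is its homogeneous component $y_k^2$. The generators have distinct codimensions. If $d\ge2$, the above congruence shows that none of them has codimension $2\mu(a)$.

(2) By \eqref{diagonal} and \eqref{segre},
$$(\pi\times\pi)_*(\rho\times\rho)^*\bigl(\Delta\cdot(\eta^{i-k}\times1)\bigr)=y_k\times1+1\times y_k .$$
So the classes $\xi_a=x_a\times1+1\times x_a$ are rational. By Lemma \ref{free}, their square-free monomials form a basis of $R(X\times X)$ over $1\times R(X)$. Let $y\in R(X)$. Substituting $x_a\times1=\xi_a+1\times x_a$, we see that the coefficient of $\xi_a$ in $y\times1$ is the formal derivative $\partial y/\partial x_a$. Hence this derivative is rational.

Now argue by induction on the codimension of a homogeneous $y\in R(X)$. We may assume that each monomial of $y$ contains a non-rational generator. If such a monomial had a further factor $x_a$, then $\partial y/\partial x_a$ would contradict the induction hypothesis. So $y$ is zero or a single non-rational generator, and the latter is absurd.
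\end{proof}

\begin{dfn}
We call $X$ \emph{admissible} if $\ind A_{F(X)}=d$ and $w(h_{F(X)})=n$. In this case we take $L=F(X)$ and define the \emph{$J$-invariant}
$$J_n(\sigma)=\{a\in I\mid x_a\notin R(X)\}.$$
\end{dfn}

Lemma \ref{basis} and Propositions \ref{upper} and \ref{structure} give
\begin{equation}\label{poincare}
T(U(X),t)=\prod_{a\in J_n(\sigma)}\bigl(1+t^{\mu(a)}\bigr),\qquad
\cd X=\sum_{a\in J_n(\sigma)}\mu(a).
\end{equation}

\begin{rem}
Let $\sigma$ be adjoint to a quadratic form $q$, so that $\mu(a)=a-1$. For the maximal grassmannian, the numbers $a-1$ with $a\in J_n(\sigma)$ form the set $J(q)$ of \cite[\S88]{EKM}. For the other grassmannians we obtain a numerical version, in set notation, of the intermediate $J$-invariants of \cite{LSZ}.
\end{rem}

\section{Main result}

We keep the notation of Section \ref{Jinv}. The field $F_A$ is the function field of $\SB_{d_0}(D)$.

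\begin{thm}\label{main}
Let $X$ be admissible. Then $X_{F_A}$ is admissible and
$$J_n(\sigma)=J_n(\sigma_{F_A})\cap d\,\Z .$$
\end{thm}

We will halve the index one step at a time. Assume that $d\ge2d_0$, and put $d'=d/2$ and $Z=\SB_{d'}(D)$. We first construct an operation from cycles on $X\times Z$ to cycles on $X$.

Let $\tS\subset Z\times Z$ be the open subvariety of pairs $(W_1,W_2)$ with $W=W_1\oplus W_2$. Let $\cS$ be its quotient by the free involution $\iota$ which exchanges the two spaces. Then $\dim\cS=2d'^2$. Send a pair to the operator which equals $1$ on $W_1$ and $-1$ on $W_2$. This identifies $\cS$ with a closed conjugacy class in $\mathrm{PGL}_1(D)$. The complement of $\mathrm{PGL}_1(D)$ in $\mathbb P(D)$ is anisotropic over every field over which $D$ is division. Over such a field the degree modulo $2$ is therefore defined on every scheme proper over $\cS$.

Let $\cE\subset\Theta\otimes\mathcal O_{\cS}$ be the subbundle of forms which vanish on $W_1\times W_1$ and on $W_2\times W_2$. It has rank $d'^2$. The forms for which $W_1\perp W_2$ give a complement to it. We write $\eu$ for the top Chern class of $\cE$.

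\begin{lemma}\label{euler}
One has $\deg\eu^2=1$.
\end{lemma}

\begin{proof}
A form $\theta\in\Theta$ projects to a section of $\cE$, which vanishes where $W_1$ and $W_2$ are $\theta$-orthogonal. The field is infinite because $D$ is not split, so we can take two general forms $\theta,\theta'$. The operator $s=\theta^{-1}\theta'$ is semisimple with $m=d/d_0$ distinct eigenvalues, and its eigenspaces are non-degenerate of dimension $d_0$. The $\theta$-self-adjoint operators commuting with $s$ form the \'etale algebra generated by $s$.

The common zero scheme of the two sections in $\tS$ is the scheme of idempotents of rank $d'$ in this algebra. It is reduced and has $\binom m{m/2}$ geometric points. Hence $\deg\eu^2=\frac12\binom m{m/2}$. This is odd, because $m\ge2$ is a power of $2$.
\end{proof}

For a smooth projective variety $Y$, consider the multiplicative transfer \cite{FM} of the \'etale double cover $q\colon Y\times\tS\to Y\times\cS$,
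$$\Nm\colon\Ch^k(Y\times\tS)\to\Ch^{2k}(Y\times\cS).$$
To define $\Nm(z)$, one descends $z\times z$ to the symmetric square of $Y\times\tS$ with the diagonal removed, and pulls it back along $y\mapsto\{y,\iota y\}$. The map $\Nm$ is multiplicative, commutes with pull-backs in $Y$ and with field extensions, and satisfies
$$\Nm(z+z')=\Nm(z)+\Nm(z')+q_*(z\cdot\iota^*z').$$
If $D$ is division, then $\tS$ is anisotropic, so $\Nm$ is additive with values in $\Num(Y\times\cS)$.

In the next two statements, $\Omega$ is any field over which $D$ is division, and $h'$ is a form of type $\varepsilon$ on a $D_\Omega$-space $V'$ with $w(h')=0$. We call an extension $L/\Omega$ \emph{bad} if $\ind D_L<d'$ or $w(h'_L)>0$. An extension of a bad field is bad. We call a subvariety bad if its function field is bad.

\begin{lemma}\label{bad}
Let $Y$ be a smooth projective $\Omega$-variety and $C\subset Y\times\tS$ a bad subvariety. Then $\eu\cdot\Nm[C]=0$ in $\Num(Y\times\cS)$.
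\end{lemma}

\begin{proof}
There is a proper generically finite morphism $C'\to C$ of odd degree such that $C'$ maps to $\SB_{d/4}(D)$, or to $X_c(h')$ for some $c>0$. Let $\mathcal C$ be the scheme of unordered pairs of points of $C'$ whose images are exchanged by $\iota$. It is proper over $Y\times\cS$. By construction, $\Nm[C]$ is a push-forward from $\mathcal C$, and so is its product with any class. It thus suffices to show that $\deg(\eu\cap\gamma)=0$ for every $\gamma\in\Ch_{d'^2}(\mathcal C)$.

In the first case $\mathcal C$ is anisotropic, because every closed point of $\SB_{d/4}(D)$ has degree divisible by $4$.

In the second case a point of $\mathcal C$ provides two non-zero isotropic subspaces $\Lambda_1,\Lambda_2$ for $h'$, attached to $W_1$ and $W_2$ respectively. They define a non-zero subbundle
$$\mathcal V=\Hom(W_1,\Lambda_1)\oplus\Hom(W_2,\Lambda_2)\subset V'\otimes\mathcal O_{\mathcal C}.$$
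For $u\in\mathcal V$ the form $h'(u,u)$ lies in $\cE$. So $u\mapsto h'(u,u)$ is a section of $\cE\otimes\mathcal O(2)$ on $\mathbb P(\mathcal V)$. Its zero scheme is anisotropic, since $w(h')=0$. Modulo $2$, the top Chern class of $\cE\otimes\mathcal O(2)$ is $\eu$. Finally, $\gamma$ is the push-forward of a class $\tilde\gamma$ on $\mathbb P(\mathcal V)$. The class $\eu\cap\tilde\gamma$ is supported on the zero scheme, so its degree is even.
\end{proof}

\begin{cor}[Karpenko, Tignol \cite{Ka13a}]\label{karpenko}
The field $\Omega(Z)$ is not bad.
\end{cor}

\begin{proof}
Otherwise Lemma \ref{bad}, with $Y$ a point and $C=\tS$, gives $\eu=0$. This contradicts Lemma \ref{euler}.
\end{proof}

From now on $X$ is admissible, $\Omega=F(X)$, $\Omega'=\Omega(Z)$, and $h'$ is given by \eqref{witt} over $\Omega$. By Corollary \ref{karpenko}, the variety $X_{F(Z)}$ is admissible, with index $d'$. We mark the objects attached to it by a prime:
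$$\mu',\quad I',\quad y'_l\ (1\le l\le2i),\quad x'_a,\quad R'\subset\Num(X_{\Omega'}).$$
We write $R=R(X)\subset\Num(X_\Omega)$. Note that $I=I'\cap d\,\Z$ and
\begin{equation}\label{degrees}
\mu(a)=2\mu'(a)-d'^2=\mu'(a)+\mu'(a-d').
\end{equation}

On $Z_\Omega$ we refine the flag $(E_k)$ by the spaces $E_{k-1}\oplus v_kW_1$, where $W_1$ is the tautological subspace. The construction of Section \ref{Jinv} then gives classes $\tilde y_l\in\Ch((X\times Z)_\Omega)$. They restrict to the $y'_l$ on the fiber over every point of $Z_\Omega$ whose residue field is not bad.

\begin{prop}\label{descent}
Let $a\in I$. If $x'_a\in R'$, then $x_a\in R$.
\end{prop}

\begin{proof}
Choose $z\in\Ch^{\mu'(a)}(X\times Z)$ whose generic fiber has class $x'_a$, and pull it back to $X\times\tS$ by means of $W_1$. Extend $\eu\cdot\Nm(z)$ to a cycle on $X\times\mathbb P(D)$ and push it forward to $X$. This gives an $F$-rational cycle, which has codimension $\mu(a)$ by \eqref{degrees}. The boundary of $\cS$ is anisotropic over $\Omega$. So the class of this cycle in $\Num(X_\Omega)$ is
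$$\Phi(z)=(\mathrm{id}\otimes\deg)\bigl(\eu\cdot\Nm(z)\bigr),$$
where we use $\Num((X\times\cS)_\Omega)=\Num(X_\Omega)\otimes\Num(\cS_\Omega)$. By Proposition \ref{structure}(2), it suffices to show that the monomial $x_a$ occurs in $\Phi(z)$.

This is a question over $\Omega$, where $\Phi$ is additive and commutes with restriction to smooth subvarieties of $X$. Write $x_a=y_k$, so that $x'_a=y'_{2k-1}$, and restrict to the subvariety
$$\{\Lambda\supset v_1^*W\oplus\dots\oplus v_{k-1}^*W\}.$$
Lemma \ref{basis}, applied with both indices $d$ and $d'$, reduces us to the case $k=1$.

We claim that $\Ch((X\times Z)_\Omega)$ is spanned by the $\Ch(Z_\Omega)$-multiples of the square-free monomials in the $\tilde y_l$, together with the classes of bad subvarieties. By localization and induction on the dimension of the image of a cycle in $Z$, it suffices to check this on the fiber over each point of $Z_\Omega$. If the residue field is bad, then all subvarieties of the fiber are bad. If it is not, then by \S\ref{involutions} and Lemma \ref{basis} the Chow group of the fiber is spanned by the monomials and by push-forwards from varieties $C\times X$, where $C$ is a fixed component of kind (b). These push-forwards are sums of bad subvarieties. This proves the claim.

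Therefore
$$z=c\,\tilde y_1+\sum_{\nu\subset\{2,\dots,2i\}}z_\nu\prod_{l\in\nu}\tilde y_l+z_{\mathrm{bad}},
\qquad c\in\F_2,\quad z_\nu\in\Ch(Z_\Omega).$$
On the generic fiber $z_{\mathrm{bad}}$ is numerically trivial: since $\Omega'$ is not bad, it is a push-forward from anisotropic varieties. Hence $c=1$. We now compute the contribution of each term to $\Phi(z)$.

By Lemma \ref{bad} we have $\Phi(z_{\mathrm{bad}})=0$.

Let $B\subset\Num(X_\Omega)$ be spanned by the monomials without $y_1$. Since $d\ge2$, it is a subring by Proposition \ref{structure}(1). It contains all classes of codimension less than $\mu(a)$. For $l\ge2$ the codimension of $\Nm(\tilde y_l)$ is at most $2\mu'(a-d')<\mu(a)$, so $\Nm(\tilde y_l)\in B\otimes\Num(\cS_\Omega)$. The classes $\Nm(z_\nu)$ come from $\cS_\Omega$. As $\Nm$ is multiplicative, $\Phi$ maps the middle sum into $B$.

It remains to show that $\Phi(\tilde y_1)=y_1$. These two classes are represented by the smooth subvarieties
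$$\Sigma=\{\Lambda\supset v_1W_1\}\subset X\times\tS,\qquad X^{\circ}=\{\Lambda\supset v_1W\}\subset X,$$
and $\Sigma\cap\iota\Sigma=X^{\circ}\times\tS$ as schemes. For an isotropic space $E$, the normal space of $\{\Lambda\supset E\}$ in $X$ at $\Lambda$ consists of the maps $\varphi\colon E\to\overline V/\Lambda$ for which the form
$$b_\varphi(v,v')=b(\varphi v,v')+b(v,\varphi v')$$
vanishes on $E$. Identify $W$ with $v_1W$. A pair of normal vectors to $\Sigma$ and $\iota\Sigma$ is then a map $\varphi\colon W\to\overline V/\Lambda$ with $b_\varphi\in\cE$. The kernel of $\varphi\mapsto b_\varphi$ is the normal space of $X^{\circ}$. By \eqref{degrees} its image has dimension $d'^2$, so it is the whole fiber of $\cE$.

This description is invariant under $\iota$, so the excess bundle on $X^{\circ}\times\cS$ is $\cE$. The excess intersection formula gives $\Nm[\Sigma]=y_1\times\eu$. By Lemma \ref{euler} we conclude that $\Phi(\tilde y_1)=y_1\deg\eu^2=y_1$.
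\end{proof}

The converse will follow from a dimension count. Let $Q=\{a\in I\mid x'_a\in R'\}$.

\begin{prop}\label{count}
One has $\dim R\le2^{|Q|}$.
\end{prop}

\begin{proof}
By \eqref{proj} we have $\Num(Z_{\Omega'})=\F_2[\zeta]/(\zeta^2)$, where $\zeta$ is the class of a point. This class is not $\Omega$-rational, since $Z_\Omega$ is anisotropic. Apply Lemma \ref{free} over $\Omega$ to the monomials in the $\tilde y_l$. It shows that every $y\in\Num(X_{\Omega'})$ has a unique $\Omega$-rational lift
$$y\times1+\delta(y)\times\zeta\in\Num((X\times Z)_{\Omega'}).$$
By uniqueness, $\delta$ is a derivation which kills the image of $\Ch(X_\Omega)$. Moreover, $\delta(y)$ is the push-forward of the lift to $X$. This has two consequences.
\begin{enumerate}
\item[(i)] The image of $\delta$ is orthogonal to the image of $\Ch(X_\Omega)$, because $(X\times Z)_\Omega$ is anisotropic.
\item[(ii)] We have $\delta(R')\subset R'$, because the lift of an element of $R'$ is $F$-rational.
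\end{enumerate}

To compute $\delta$, consider the top Chern class $\eta+\zeta$ of $\Hom(\ell,W_1)$ on the $\Omega$-variety $\Gr_{d'}(E_i)\times Z$. Push its $(2i-l)$-th power forward to $X_{d'}\times Z$ and apply $\pi_*\rho^*$. The result is an $\Omega$-rational lift of $y'_l$, and it gives $\delta(y'_l)=l\,y'_{l+1}$. In other words,
$$\delta(x'_a)=x'_{a-d'}\ \text{ if }d\mid a,\qquad\delta(x'_a)=0\ \text{ if }d\nmid a .$$
(In the exceptional case $x'_1$ has codimension $0$ and is a constant.) In particular, $\delta^2=0$.

Let $K\subset R'$ be spanned by the square-free monomials in the rational $x'_a$ with $a\in I'\setminus I$. By Proposition \ref{structure}(1), the square of such a generator is zero, or else $d'=1$ and the square is $x'_{2a-1}$, which is a generator of the same kind. Thus $K$ is a tensor product of algebras of the form $\F_2[u]/(u^{2^r})$ with $r\ge0$.

By Proposition \ref{structure}(2) and by (ii), the pair $(R',\delta)$ is the Koszul complex over $K$ on the elements $x'_{a-d'}$, $a\in Q$. Each of these lies in one tensor factor of $K$. So $(R',\delta)$ is a tensor product of Koszul complexes over the factors. The factors are principal ideal rings. Over such a ring, the homology of a Koszul complex on $s$ elements is a subquotient of a free module of rank $2^s$, so it has at most $2^s$ generators. By the K\"unneth formula, the $K$-module $H(R',\delta)$ is generated by at most $2^{|Q|}$ elements.

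Every generator $x'_a$ of $K$ is the boundary $\delta(x'_{a+d'})$ in $\Num(X_{\Omega'})$. It follows that the image $H$ of
$$H(R',\delta)\to H(\Num(X_{\Omega'}),\delta)$$
has dimension at most $2^{|Q|}$. Every $z\in\Ch(X)$ defines a class in $H$. If this class is zero, then $z$ is numerically trivial over $\Omega$ by (i). Hence $\dim R\le\dim H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{descent}, the ring $R$ contains the $2^{|Q|}$ square-free monomials in the $x_a$, $a\in Q$. By Proposition \ref{count}, these monomials span $R$. Hence
$$J_n(\sigma)=J_n(\sigma_{F(Z)})\cap d\,\Z .$$
We iterate until the index is $d_0$. The resulting field and $F_A$ have a common purely transcendental extension, because a generalized Severi--Brauer variety with a rational point is rational. Purely transcendental extensions affect neither admissibility nor the $J$-invariant.
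\end{proof}

\begin{cor}
Let $\sigma$ be orthogonal and $N=2n$, and suppose that $A$ keeps its index over $F(X)$. Let $J(q_\sigma)$ be the $J$-invariant in the notation of \cite[\S88]{EKM}. Then
$$\cd X=\sum_{l\in J(q_\sigma),\ l\equiv-1\ (\mathrm{mod}\ d)}\Bigl(ld-\frac{d(d-1)}2\Bigr).$$
\end{cor}

\begin{proof}
The variety $X$ is admissible. Combine Theorem \ref{main} with \eqref{poincare}, writing $a=l+1$.
\end{proof}

\section{Upper motives of arbitrary flag varieties}

Let $Y$ be a projective homogeneous variety of positive dimension under the connected automorphism group of $(A,\sigma)$, which we assume to be semisimple. Put
$$e=\ind A_{F(Y)},\qquad n=w(h_{F(Y)}).$$
If $\sigma$ is symplectic and $e=1$, then $U(Y)\simeq U(\SB_1(D))$ and $\cd Y=d-1$. So we assume that $e\ge d_0$.

Let $X$ be $X_n$, or a component of it, chosen to have a point of odd degree over $F(Y)$. If $\varepsilon=1$ and $N=2n$, then the discriminant is automatically trivial, because $Y$ is geometrically integral. In this section $Z=\SB_e(D)$ and $P=X\times Z$.

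\begin{thm}\label{flags}
The variety $X_{F_A}$ is admissible. There is a power $g$ of $2$ with
$$\max\{e,\ind A_{F(X)}\}\le g\le\gcd(n,d)$$
such that
$$T(U(Y),t)=\frac{t^{ge}-1}{t^{e^2}-1}\prod_{a\in J_n(\sigma_{F_A})\cap e\Z}\bigl(1+t^{\,ae-e(e+\varepsilon)/2}\bigr).$$
In particular, $\cd Y$ is given by \eqref{intro2}.
\end{thm}

The variety $P$ has a point of odd degree over $F(Y)$. Conversely, $Y$ has a point over $F(P)$. Indeed, the dimensions in the flags which it parametrizes are multiples of $e$ not exceeding $n$. (If $\varepsilon=1$, $N=2n$ and $e\geq2$, only one component of $X_n$ has points of odd degree over $F(Y)$, so no ambiguity arises.) Hence $U(Y)\simeq U(P)$, and over $L=F(P)$ we have $\ind A_L=e$ and $w(h_L)=n$.

It follows that $X_{F(Z)}$ is admissible, with index $e$. The field $F_A(Z)$ is purely transcendental over $F_A$. So Theorem \ref{main}, applied over $F(Z)$, shows that $X_{F_A}$ is admissible and
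\begin{equation}\label{overZ}
J_n(\sigma_{F(Z)})=J_n(\sigma_{F_A})\cap e\Z .
\end{equation}
By \eqref{proj} we have
$$\Num(P_L)=\Num(X_L)[\zeta]/(\zeta^{d/e}),$$
where $\zeta\in\Num(Z_L)$ has codimension $e^2$. Part (1) of the next lemma, with its proof, is adapted from \cite[\S4]{Zh}.

\begin{lemma}\label{leading}
\begin{enumerate}
\item Let $y=\sum_{l\ge k}u_l\zeta^l\in R(P)$ be homogeneous, with $u_l\in\Num(X_L)$, $k<d/e$ and $u_k\ne0$. Then $u_k\in R(X_{F(Z)})$ and $\zeta^k\in R(P)$.
\item There is a power $c$ of $2$, with $c\le d/e$, such that for $0\le k<d/e$ the class $\zeta^k$ lies in $R(P)$ if and only if $c\mid k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The class $\zeta$ is rational over $F(Z)$, and $u_k$ is the push-forward of $y\zeta^{d/e-1-k}$ to $X$. This proves the first assertion.

Choose $u^*\in\Num(X_L)$ with $\deg(u_ku^*)=1$, and spread it out to a rational class on $X\times P$. This class equals $u^*\times1$ plus terms of smaller codimension in the first factor. Multiply it by $y$, placed on the first factor and on $Z$, and push forward to $P$. For dimension reasons only the product of the two leading terms survives, and it gives $\zeta^k$.

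(2) On $Z\times P$ let $\zeta_1$ be the class $\zeta$ of the first factor. The class $\zeta_1+\zeta$ is a Chern class, hence rational. If $\zeta^k\in R(P)$, then by symmetry
$$\zeta_1^k=\sum_j\tbinom kj(\zeta_1+\zeta)^{k-j}\zeta^j$$
is rational. By Lemma \ref{free}, every $\binom kj\zeta^j$ lies in $R(P)$. In particular, $\zeta^{2^r}\in R(P)$ for every power $2^r$ in the binary expansion of $k$. We take for $c$ the least power of $2$ with $\zeta^c\in R(P)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flags}]
Every element of $R(X_{F(Z)})$ lifts to $R(P)$. So by Lemma \ref{leading}, the associated graded ring of $R(P)$ for the $\zeta$-adic filtration is $R(X_{F(Z)})[\zeta^c]$. Proposition \ref{upper}, together with \eqref{poincare} and \eqref{overZ}, now gives the stated formula with $g=ce$. It remains to bound $g$.

Put $i=n/e$ and let $c'$ be the largest power of $2$ dividing $i$. The top Chern class $\eta+\zeta$ of $\Hom(\ell,W_1)$ on $X_e\times Z$ is rational. By \eqref{segre},
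$$\pi_*\rho^*\bigl((\eta+\zeta)^{i-1+c'}\bigr)=\tbinom{i-1+c'}{c'}\zeta^{c'}=\zeta^{c'}.$$
Thus $c\le c'$. Since also $c\le d/e$, we get $g\le\gcd(n,d)$.

Over $F(X)$ the class $\zeta^c$ is rational on $Z$, and hence so is $\zeta^{d/e-c}$. By Proposition \ref{upper}, $\cd Z_{F(X)}\le e(g-e)$. If $\ind A_{F(X)}\ge e$, then Karpenko's incompressibility theorem \cite[\S4]{Ka13b} gives
$$\cd Z_{F(X)}=e(\ind A_{F(X)}-e).$$
Therefore $\ind A_{F(X)}\le g$.
\end{proof}

\begin{cor}
If $\sigma$ is symplectic, then Theorem \ref{flags} holds with $g=\gcd(n,d)$.
\end{cor}

\begin{proof}
By the index reduction formula \cite{MPW}, $\ind A_{F(X_n)}=\gcd(n,d)$.
\end{proof}

\begin{rem}
Let $\sigma$ be orthogonal of even degree and trivial discriminant, and let $Y$ be the variety of Borel subgroups. Then $e=1$ and $n=N/2$. Theorem \ref{flags} says that the Poincar\'e polynomial of $U(Y)$ is the one for $q_\sigma$ multiplied by $(t^g-1)/(t-1)$. This is the motivic form of the conjecture of \cite{QSZ} proved in \cite{Zh}, and $g=2^{j_1}$ in the notation of \cite{Zh}.
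\end{rem}

\end{document}
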